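\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\title{Solvable Automorphism Groups via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\bbA}{\mathbb{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\newcommand{\ps}{\par\smallskip}
\newcommand{\summary}[1]{\begin{center}\begin{minipage}{12cm}\itshape #1\end{minipage}\end{center}}
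\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be a group of automorphisms of a variety $X$, generated by an irreducible family through the identity. We show that a regular function fixed by some term of the derived series of $G$ lies in a finite dimensional $G$-stable subspace of $\OOO(X)$.

This gives a short and elementary proof, in every characteristic, of a theorem of Cantat, Kraft, Regeta and van Santen: if $X$ is quasi-affine and $G$ is solvable, then $G$ is an affine algebraic group. The argument combines Rosenlicht's lemma on units with the differences $f(y)-f(x)$ along orbits. It involves no quotient varieties, group schemes or ind-groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. A variety is a reduced separated scheme of finite type over $\kk$, possibly reducible, and a point is a closed point. The letter $X$ stands for a variety, with automorphism group $\Aut(X)$ and algebra of regular functions $\OOO(X)$.

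\subsection{Families and the groups they generate}
Our vocabulary is taken from \cite{Ra64, Po14, CKRS}.

\begin{defn}
A \emph{family} is a map $\rho\colon S\to\Aut(X)$, defined on a variety $S$, such that $(s,x)\mapsto\rho(s)(x)$ is a morphism $S\times X\to X$. It is \emph{unital} if $S$ is irreducible and $\id_X\in\rho(S)$.

A subgroup of $\Aut(X)$ is \emph{algebraically generated} if it has the form $\langle\rho(S)\rangle$ for a unital family $\rho$. It is \emph{connected} if it is a union of images of unital families.
\end{defn}

\begin{defn}\label{algebraic.def}
A subgroup $G\subseteq\Aut(X)$ is \emph{algebraic} if it has a structure of algebraic group for which the action $G\times X\to X$, and every family $S\to G$, are morphisms of varieties. A connected subgroup is \emph{tempered} if all its algebraically generated subgroups are algebraic.
\end{defn}

In \cite{CKRS}, this structure is supplied by Ramanujam's theorem once the dimensions of the injective families in $G$ are bounded. We shall construct it directly, and the bound $\dim G$ on these dimensions is then automatic.

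\subsection{Solvable groups}
The purpose of this note is to give a new proof of the main result of Cantat, Kraft, Regeta and van Santen \cite[Theorem~A]{CKRS}.

\begin{mthm}\label{A.thm}
Let $X$ be quasi-affine, and let $G\subseteq\Aut(X)$ be solvable and algebraically generated. Then $G$ is an affine algebraic subgroup of $\Aut(X)$. In particular, all connected solvable subgroups of $\Aut(X)$ are tempered.
\end{mthm}

For affine $X$, the commutative case is due to Cantat, Regeta and Xie \cite[Theorem~B]{CRX}, and solvable groups generated by finitely many connected algebraic subgroups were treated in characteristic $0$ by Kraft and Zaidenberg \cite{KZ}. Counterparts for Lie algebras of derivations can be found in \cite{CDR, Be26, PZ}. In these last four papers the generators are assumed to act locally finitely, whereas in Theorem~\ref{A.thm} this is part of the conclusion.

To our knowledge, the only earlier proof of Theorem~\ref{A.thm} is the one in \S\S\,2--5 of \cite{CKRS}. It relies on the Rosenlicht--Popov theorem on geometric quotients, on base change to the geometric generic fiber, and on a Lie--Kolchin theorem for ind-groups of module automorphisms. It also uses structure theorems for actions of tori and of unipotent groups, and a theorem of Bass, Connell and Wright to turn a quotient map into a group scheme. None of these tools is needed below.

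\subsection{Invariants of the derived series}
A vector in a linear representation of a group $G$ is \emph{$G$-finite} if it lies in a finite dimensional $G$-stable subspace. We deduce Theorem~\ref{A.thm} from the next statement, in which $X$ need not be quasi-affine and $G$ need not be solvable.

\begin{mthm}\label{B.thm}
Let $X$ be a variety, let $G\subseteq\Aut(X)$ be algebraically generated, and let $d\geq1$. Every $f\in\OOO(X)$ that is fixed by the $d$-th derived subgroup $G^{(d)}$ is $G$-finite.
\end{mthm}

For $d=1$, the span of $Gf$ is isomorphic to a finitely generated commutative algebra, and Rosenlicht's lemma on units shows that its spectrum is finite. To pass from $d$ to $d+1$, we set $N=G^{(d)}$ and replace $f$ by the function
\[
\delta f(x,y)=f(y)-f(x)\quad\text{on}\quad Z=\overline{\{(x,nx)\mid x\in X,\ n\in N\}}.
\]
The kernel of $\delta$ is $\OOO(X)^N$, to which the induction hypothesis applies. If $f$ is fixed by $G^{(d+1)}$, then finitely many such replacements turn it into $0$.

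\begin{exa}
Fix $m\geq1$, and let $G\subseteq\Aut(\bbA^2)$ be generated by the maps $(v,w)\mapsto(v+s,w+tv^m)$ with $s,t\in\kk$. For $N=[G,G]$, the variety $Z$ is the hyperplane $v_1=v_2$ of $\bbA^2\times\bbA^2$. The function $w$ is not fixed by $N$, but both $\delta w=w_2-w_1$ and the elements of $\ker\delta=\kk[v]$ are. So $w$ is handled by applying the case $d=1$ twice, once on $Z$ and once on $\bbA^2$.
\end{exa}

\subsection{Sources of the argument}
Induction along the derived series is also the plan of \cite{CKRS}. There, the last derived subgroup is removed by taking the ``linear part'' of an automorphism with respect to a group scheme structure (see \S\,5.1 of that paper). The map $\delta$ is our substitute for this construction. Its iteration is analogous to the cube spaces of Host and Kra \cite{HK}.

The idea of controlling eigenvalues by the rigidity of units appears in \cite[Lemma~3.5]{CRX} and \cite[\S\S\,3.3--3.4]{CKRS}; see also \cite[\S\,4.4]{FK} for unit groups of commutative algebras. Lemma~\ref{extension.lem} adapts a standard fact on modules over finitely generated algebras. Lemma~\ref{one-family.lem} is the usual dimension argument for orbits of connected groups, as in \cite{Po14} and \cite[\S\,3.2]{CRX}.

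\subsection{Organization of the paper}
The case $d=1$ of Theorem~\ref{B.thm} is settled in \S\,\ref{finite.sec}, and the vanishing of iterated differences in \S\,\ref{differences.sec}. Both theorems follow in \S\,\ref{proofs.sec}. Apart from textbook results, we use two classical facts: Rosenlicht's lemma, and the fact that the inverse of a family is a family. Their short proofs are recalled in the Appendix.

\subsection*{Notation}
Automorphisms act on functions by $gf=f\circ g^{-1}$, and $\OOO(X)^G$ is the algebra of $G$-invariants. We write $[g,h]=ghg^{-1}h^{-1}$ and $G'=[G,G]$, and we set $G^{(0)}=G$ and $G^{(d+1)}=(G^{(d)})'$. Closed subsets carry their reduced structure.

\section{Finite functions and commutative actions}\label{finite.sec}
\summary{We check that $G$-finiteness is preserved by extensions, and we prove that it holds whenever $G$ acts through a commutative quotient.}

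\subsection{Operations on families}\label{operations.sec}
If $\rho\colon S\to\Aut(X)$ and $\sigma\colon T\to\Aut(X)$ are families, so are $(s,t)\mapsto\rho(s)\sigma(t)$ and $s\mapsto\rho(s)^{-1}$ (for the latter, see \S\,\ref{inverse.sec}). Both operations preserve unital families, and the image of a product of unital families contains the image of each factor. This gives the following properties.
\begin{enumerate}[\rm (1)]
\item An algebraically generated group is connected. It is generated by a unital family whose image is stable under inversion, for instance $(s,t)\mapsto\rho(s)\rho(t)^{-1}$ if $\rho$ is a generating unital family.
\item Let $H$ be connected, let $\sigma\colon T\to H$ be a unital family, and let $g,h\in H$. Then $\sigma(T)\cup\{g,h\}$ lies in the image of a single unital family in $H$.
\item If $\sigma$ is unital, so is $(s,t)\mapsto[\sigma(s),\sigma(t)]$. Hence the derived subgroup of a connected group is connected.
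\end{enumerate}
Since $\OOO(S\times X)=\OOO(S)\otimes\OOO(X)$, for each family $\rho$ and each $f\in\OOO(X)$ there is a finite expansion
\begin{equation}\label{expansion.eq}
\rho(s)f=\sum_i a_i(s)f_i,\qquad a_i\in\OOO(S),\quad f_i\in\OOO(X).
\end{equation}
Thus, if $E\subseteq\OOO(X)$ is finite dimensional, so is the span of $\rho(S)E$. If moreover $E$ is stable under $\rho(S)$, then the induced map $S\to\GL(E)$ is a morphism.

\subsection{Extensions}

\begin{lem}\label{extension.lem}
Let $G\subseteq\Aut(X)$ be algebraically generated, and let $\delta$ be an equivariant linear map from $\OOO(X)$ to a representation of $G$. Assume that all elements of $\ker\delta$ are $G$-finite. If $\delta f$ is $G$-finite, then so is $f$.
\end{lem}

\begin{proof}
Write $G=\langle\rho(S)\rangle$ for a family $\rho$. Choose a finite dimensional subspace $F\ni f$ such that $\delta(F)$ is $G$-stable. The span of $\rho(S)F$ is finite dimensional and lies in $F+\ker\delta$. Hence it lies in $F+E$ for some finite dimensional $G$-stable subspace $E\subseteq\ker\delta$. Each $\rho(s)$ maps $F+E$ into itself, thus onto itself, and so $F+E$ is $G$-stable.
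\end{proof}

\subsection{The commutative case}
We use Rosenlicht's lemma on units \cite{Ro61} in the following form, proven in \S\,\ref{units.sec}.

\begin{lem}[Rosenlicht]\label{units.lem}
Let $S$ and $T$ be irreducible varieties, and let $u$ be a regular function without zeros on $S\times T$. If $u(s_0,\cdot)$ is constant for one $s_0\in S$, then $u(s,\cdot)$ is constant for every $s\in S$.
\end{lem}

\begin{prop}\label{commutative.prop}
If $G\subseteq\Aut(X)$ is algebraically generated, then every $f\in\OOO(X)^{G'}$ is $G$-finite.
\end{prop}

\begin{proof}
Write $G=\langle\rho(S)\rangle$, where $\rho$ is unital and $\rho(S)=\rho(S)^{-1}$.
\ps
(a) Let $M$ be the span of $Gf$, and let $R\subseteq\End_\kk(M)$ be the span of the image of $G$. The normal subgroup $G'$ acts trivially on $M$, so $R$ is a commutative algebra. The linear map $R\to M$, $r\mapsto rf$, is surjective. It is also injective, because $rf=0$ implies $rgf=grf=0$ for all $g\in G$.

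Set $r_s=\rho(s)|_M$. By \eqref{expansion.eq} and the isomorphism $R\simeq M$, the map $s\mapsto r_s$ is a morphism from $S$ to a finite dimensional subspace of $R$. Since the $r_s$ generate the algebra $R$, it is finitely generated.
\ps
(b) Let $T$ be an irreducible component of $\Spec R$. The regular function $u(s,t)=r_s(t)$ on $S\times T$ has no zeros, as each $r_s$ is invertible in $R$. Moreover, $u(s_0,\cdot)=1$ if $\rho(s_0)=\id_X$. By Lemma~\ref{units.lem}, every $r_s$ is constant on $T$. These functions generate $\OOO(T)$, so $T$ is a point. The finitely generated algebra $R$ thus has finite spectrum, and $\dim M=\dim_\kk R<\infty$.
\end{proof}

\section{Commutators and finite differences}\label{differences.sec}
\summary{For a connected group $H$, we show that a function fixed by $H^{(2)}$ is annihilated by all difference operators along $H'$ of some fixed order.}

\subsection{One family of commutators}
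A derived subgroup need not come with a generating family. The following lemma is a sufficient replacement.

\begin{lem}\label{one-family.lem}
Let $H\subseteq\Aut(X)$ be connected. There is a unital family $\sigma\colon T\to H$ such that the group $U=\langle[\sigma(s),\sigma(t)]\mid s,t\in T\rangle$ satisfies $\OOO(X)^U=\OOO(X)^{H'}$.
\end{lem}

\begin{proof}
Let $X_1,\ldots,X_m$ be the irreducible components of $X$. For a unital family $\sigma\colon T\to H$, let $Z_i(\sigma)$ be the closure of the image of the morphism
\[
T\times T\times X_i\to X\times X,\qquad (s,t,x)\mapsto\bigl(x,[\sigma(s),\sigma(t)]x\bigr).
\]
Each $Z_i(\sigma)$ is irreducible. Choose $\sigma$ such that $\sum_i\dim Z_i(\sigma)$ is maximal.

Given $g,h\in H$, take a unital family $\tau$ in $H$ whose image contains $\sigma(T)$, $g$ and $h$. Then $Z_i(\sigma)\subseteq Z_i(\tau)$ for all $i$, with equality by maximality. Hence $(x,[g,h]x)\in Z_i(\sigma)$ for all $x\in X_i$. Now, if $f$ is fixed by $U$, then $f(y)-f(x)$ vanishes on every $Z_i(\sigma)$, and so $f$ is fixed by $[g,h]$. The opposite inclusion holds because $U\subseteq H'$.
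\end{proof}

\subsection{Vanishing of iterated differences}
For a group $N$, let $I_N$ be the augmentation ideal of the group algebra $\kk[N]$, that is, the span of the elements $n-1$ with $n\in N$. The relation $I_N^{\,r}f=0$ means that
\[
(n_1-1)\cdots(n_r-1)f=0\qquad\text{for all } n_1,\ldots,n_r\in N.
\]
For $r=0$ it says that $f=0$, and for $r=1$ that $f$ is fixed by $N$.

\begin{prop}\label{nilpotent.prop}
Let $H\subseteq\Aut(X)$ be connected, and set $N=H'$. For every $f\in\OOO(X)^{N'}$ there is an $r\geq0$ such that $I_N^{\,r}f=0$.
\end{prop}

\begin{proof}
Take $\sigma\colon T\to H$ and $U\subseteq N$ as in Lemma~\ref{one-family.lem}, and pick $t_0\in T$ with $\sigma(t_0)=\id_X$. All computations take place in the $N$-stable space $\OOO(X)^{N'}$, on which the elements of $\kk[N]$ act as commuting operators.
\ps
(a) The group $U$ is algebraically generated and $U'$ fixes $f$. By Proposition~\ref{commutative.prop}, the span $W$ of $Uf$ has finite dimension $r$. Since $U$ acts on $W$ by commuting operators, it is triangular in some basis. Let $u(s,t)$ be a given diagonal entry of the matrix of $[\sigma(s),\sigma(t)]$. This is a regular function without zeros on $T\times T$, and $u(t_0,\cdot)=1$. Lemma~\ref{units.lem} gives $u(s,t)=u(s,t_0)=1$. Thus $U$ acts on $W$ by unitriangular matrices, and $I_U^{\,r}f=0$.
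\ps
(b) We now trade the factors $I_U$ for factors $I_N$, one at a time. Suppose that $I_U^{\,a}I_N^{\,b}f=0$ with $a\geq1$. The elements of $I_U^{\,a-1}I_N^{\,b}f$ are fixed by $U$, hence by $N$, because $\OOO(X)^U=\OOO(X)^N$. By commutativity,
\[
I_U^{\,a-1}I_N^{\,b+1}f=I_N\,I_U^{\,a-1}I_N^{\,b}f=0.
\]
Starting from $(a,b)=(r,0)$, we reach $I_N^{\,r}f=0$ after $r$ steps.
\end{proof}

\section{Solvable groups}\label{proofs.sec}
\summary{We obtain Theorem~\ref{B.thm} by letting $G$ act on pairs of points, and then derive Theorem~\ref{A.thm} from it.}

\subsection{Proof of Theorem~\ref{B.thm}}
We use induction on $d$, the case $d=1$ being Proposition~\ref{commutative.prop}. Assume that the theorem holds for some $d\geq1$ and all pairs $(X,G)$. We claim that, for all $r\geq0$ and all pairs $(X,G)$ as in the theorem,
\begin{equation}\label{claim.eq}
\text{if $f\in\OOO(X)$ and $I_N^{\,r}f=0$, where $N=G^{(d)}$, then $f$ is $G$-finite.}
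\end{equation}
The claim implies the theorem for $d+1$. Indeed, $H=G^{(d-1)}$ is connected by \S\,\ref{operations.sec}, so Proposition~\ref{nilpotent.prop} shows that every function fixed by $N'=G^{(d+1)}$ is annihilated by a power of $I_N$.

We prove \eqref{claim.eq} by induction on $r$. For $r=0$ we have $f=0$, so let $r\geq1$.
\ps
(a) Let $Z\subseteq X\times X$ be the closure of $\{(x,nx)\mid x\in X,\ n\in N\}$. As $N$ is normal in $G$, the diagonal action of $G$ preserves $Z$. The action on $Z$ is faithful, since $Z$ contains the diagonal, and a family in $G$ induces a family of automorphisms of $Z$. In this way $G$ is an algebraically generated subgroup of $\Aut(Z)$. The linear map
\[
\delta\colon\OOO(X)\to\OOO(Z),\qquad \delta\varphi(x,y)=\varphi(y)-\varphi(x),
\]
is $G$-equivariant, and its kernel is $\OOO(X)^N$. By the induction hypothesis on $d$, this kernel consists of $G$-finite functions.
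\ps
(b) From $I_N^{\,r}f=0$ we get $I_N^{\,r-1}f\subseteq\OOO(X)^N=\ker\delta$, that is, $I_N^{\,r-1}\delta f=0$. By the induction hypothesis on $r$, applied to $(Z,G)$, the function $\delta f$ is $G$-finite. Lemma~\ref{extension.lem} now shows that $f$ is $G$-finite. \qed

\subsection{Proof of Theorem~\ref{A.thm}}
Since $X$ is quasi-affine, there is a locally closed embedding $(f_1,\ldots,f_m)\colon X\to\bbA^m$. Since $G^{(d)}$ is trivial for large $d$, Theorem~\ref{B.thm} provides a finite dimensional $G$-stable subspace $E\subseteq\OOO(X)$ containing the $f_i$. Let $\iota\colon X\to E^*$ be the evaluation map. It is $G$-equivariant, and it is a locally closed embedding because $(f_1,\ldots,f_m)$ factors through it. In particular, the homomorphism $G\to\GL(E^*)$ is injective.

By \S\,\ref{operations.sec}, every family $S\to G$ induces a morphism $S\to\GL(E^*)$. Recall that in an algebraic group, the image of a morphism from an irreducible variety generates a closed connected subgroup as soon as it contains the identity \cite[Proposition~7.5]{Hu75}. Applied to a generating unital family, this identifies $G$ with a closed connected subgroup of $\GL(E^*)$. For the resulting structure of affine algebraic group, every family $S\to G$ is a morphism. The action on $X$ is a morphism too, being the restriction to $\iota(X)$ of the linear action on $E^*$. So $G$ satisfies Definition~\ref{algebraic.def}.

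The last assertion follows, because subgroups of solvable groups are solvable. \qed

\section{Appendix}

\subsection{Rosenlicht's lemma}\label{units.sec}
Here is the classical proof of Lemma~\ref{units.lem}. After shrinking $T$, we may assume that it is open in a normal projective irreducible variety $\overline T$. Set $u_s=u(s,\cdot)$. Since $u$ and $1/u$ belong to $\OOO(S)\otimes\OOO(T)$, the maps $s\mapsto u_s$ and $s\mapsto1/u_s$ are morphisms from $S$ to a finite dimensional subspace of $\OOO(T)$. For a prime divisor $D\subseteq\overline T$ and an integer $j$, the condition $\ord_D\geq j$ defines a linear subspace of $\OOO(T)$. Hence the two sets
\[
\{s\in S\mid\ord_D(u_s)\geq0\}\qquad\text{and}\qquad\{s\in S\mid\ord_D(1/u_s)\geq1\}
\]
are closed. They form a partition of the irreducible variety $S$ and the first one contains $s_0$, so it equals $S$. Thus $u_s$ has no pole on $\overline T$, and is constant. \qed

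\subsection{The inverse of a family}\label{inverse.sec}
That $s\mapsto\rho(s)^{-1}$ is a family goes back to \cite{Ra64}. Consider the $S$-morphism $\Phi\colon S\times X\to S\times X$ given by $\Phi(s,x)=(s,\rho(s)x)$. The variety $S\times X$ is flat over $S$, and $\Phi$ restricts to an isomorphism on each fiber $\{s\}\times X$. By the fiberwise criterion \cite[Exp.~I, \S\,5]{SGA1}, $\Phi$ is \'etale. An \'etale morphism of $\kk$-varieties that is bijective on points is an isomorphism. The second component of $\Phi^{-1}$ is the required morphism $(s,x)\mapsto\rho(s)^{-1}x$. \qed

\end{document}
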